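# Spin models of granular compaction: exact compaction laws and the failure of the Edwards measure at weak tapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the tapped 3-spin chain and ladder of Berg and Mehta. Random tapping keeps both away from the ground state, uniformly in intensity and time. Weak thermal tapping compacts both according to a $t^{-1/2}$ law, whose amplitude we find exactly. In the steady state of the chain the density of defects is of order $e^{-1/T}$, and the distribution of gaps between them has a modulation of period three which survives as $T\to0$. The Edwards measure therefore fails at leading order, however gentle the tapping.

## 1. Introduction

A tapped column of grains slowly approaches a density set by the strength of the taps [2]. Edwards proposed that in such a steady state all blocked configurations of equal volume are equally likely [3]. Spin models, with energy standing for volume, allow both the approach and the steady state to be examined in detail.

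Berg and Mehta [1] compared two tapping dynamics on two one-dimensional 3-spin models. In their simulations thermal tapping drove both models slowly towards the ground state, while random tapping left them at a density near $0.63$. They explained the difference qualitatively, through the motion of domain walls. The activated motion of these walls under ordinary thermal dynamics had been studied by Kisker, Rieger and Schreckenberg [4].

The Edwards measure is known to fail after a quench [5], and under random or strong tapping [6]. The evidence for weak thermal tapping has been favourable. Berg, Franz and Sellitto [6] found numerically that its accuracy improves as the intensity decreases. Brey, Prados and Sánchez-Rey [7] and Prados and Brey [8] derived it for the facilitated chain and the Ising chain from truncated weak-tapping expansions.

We use the same idea of expanding a tap in the number of excitations, but bound the remainder and control its effect over arbitrarily many taps. This proves the contrast seen in [1] and gives the compaction laws. It also shows that weak thermal tapping need not lead to the Edwards measure.

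Sections 2 and 3 define the models and state the results, and sections 4 to 6 prove them. Section 7 briefly treats random graphs.

## 2. The two tapping dynamics

A tap consists of a dilation and a quench. In the quench, every spin antiparallel to its local field $h_i$ flips at rate one, until the configuration is *blocked*.

In *random tapping*, the dilation flips each spin independently with probability $p\in(0,1/2]$.

In *thermal tapping*, each spin is updated at rate one for one unit of time. This is the infinite-volume form of the sweep of $N$ random updates used in [1]. An updated spin flips with probability $1$ if $s_ih_i\le0$, and with probability $\varepsilon^{|h_i|}$ otherwise, where
$$\varepsilon=e^{-1/T}.$$

As in [1], the initial state is a quench from independent uniform spins. Time $t$ counts taps. A *steady state* is a translation-invariant law on blocked configurations which a tap preserves. Positive constants $c,C$ may change from line to line, and do not depend on $\varepsilon$, $p$ or $t$.

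## 3. The 3-spin Hamiltonians

**Model A** is the infinite chain $H=-\sum_j s_{j-1}s_js_{j+1}$. We write $\eta_j=1$, and speak of a *defect* at $j$, if the plaquette centred at $j$ is frustrated. Otherwise $\eta_j=0$. Flipping spin $i$ toggles $\eta_{i-1},\eta_i,\eta_{i+1}$, so a configuration is blocked exactly when all gaps between defects are at least $3$.

The density is $\rho=1-2n$, where $n=\langle\eta_0\rangle$. Let $f_\ell$ be the indicator that consecutive defects sit at $0$ and $\ell$, and put $g_\ell=\langle f_\ell\rangle$.

**Model B** is the ladder of three threads
$$H=-\sum_{x,a}s^a_xs^a_{x+1}-J\sum_x s^1_xs^2_xs^3_x,\qquad J>2 .$$
All three spins of a frustrated rung are unstable, and no spin of a satisfied rung is. A blocked configuration thus gives each rung one of four *colours*.

The density $\rho$ is $-H/(J+3)$ per rung. If $n$ is the density of *walls* between different colours, then $1-\rho=4n/(J+3)$. The simulations of [1] use $J=5$.

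**Theorem 1 (random tapping).** *There is $\delta>0$ such that $\rho(t)\le1-\delta$ in model A, for all $p$ and $t$. In model B, $\rho(t)=J/(J+3)$ for all $p$ and $t$.*

For $J=5$, the plateau observed in [1] is therefore exactly $5/8$.

**Theorem 2 (thermal tapping).** *Let $\varepsilon$ be sufficiently small. In model A, $1-\rho(t)\le C[\varepsilon+(1+\varepsilon t)^{-1/2}]$ for all $t$, and*
$$1-\rho(t)\sim\frac1{2\sqrt{\pi\varepsilon t}}\qquad\text{as }\varepsilon t\to\infty,\ \varepsilon^3t\to0 .$$
*In model B with $J\ge4$, $1-\rho(t)\le C[\varepsilon^2+(1+\varepsilon^Jt)^{-1/2}]$ for all $t$, and*
$$1-\rho(t)\sim\frac3{(J+3)\sqrt{2\pi\varepsilon^Jt}}\qquad\text{as }\varepsilon^Jt\to\infty,\ \varepsilon^{J+4}t\to0 .$$
*The upper bounds hold from every translation-invariant blocked initial state.*

**Theorem 3 (steady state).** *For small $\varepsilon$, every steady state of model A under thermal tapping has $c\varepsilon\le n\le C\varepsilon$. For each fixed $\ell\ge3$, as $\varepsilon\to0$ and uniformly over steady states,*
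$$g_\ell\sim\begin{cases}\varepsilon^2,&\ell\equiv0\pmod 3,\\ \tfrac14(1+e^{-1})^2\,\varepsilon n,&\ell\equiv1\pmod3,\\ e^{-1}\varepsilon n,&\ell\equiv2\pmod3.\end{cases}\tag{1}$$

Under the Edwards measure the gaps are independent and geometric, with $g_{\ell+1}/g_\ell=(1-3n)/(1-2n)$. Ratios of the $g_\ell$ then tend to one as $n\to0$, and $g_\ell$ is non-increasing in any mixture of Edwards measures. Theorem 3 gives instead
$$\frac{g_7}{g_5}\longrightarrow\cosh^2\tfrac12=1.27\ldots$$

## 4. A single tap

In model A we represent a thermal tap by independent Poisson clocks on each spin.

- A *relaxation* clock has rate one at all times. It flips the spin if at least two of its plaquettes are defects.
- *Weak kicks* arrive at rate $\varepsilon$ during the dilation. They flip the spin if exactly one of its plaquettes is a defect.
- *Strong kicks* arrive at rate $\varepsilon^3$ during the dilation. They flip the spin if none is.

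A random tap instead gives each spin a Poisson number of unconditional kicks at time zero, with mean $\lambda$ defined by $p=(1-e^{-2\lambda})/2$.

The relaxation moves are $110\to001$, $011\to100$, $101\to010$ and $111\to000$. Each removes at least one defect. They can trigger one another, so we first bound the cascades.

**Lemma 1.** *Suppose that only finitely many spins are allowed to move.*

*(a) If plaquettes $1,\dots,4$ are satisfied at the start of a quench, spins $2$ and $3$ do not flip in that quench.*

*(b) In a tap from a blocked state, link two flipped spins if they share a plaquette. Each resulting cluster contains some number $k\ge1$ of kicks that act, and covers at most $31k$ plaquettes.*

*Proof.* (a) We use Conway's golden-ratio weights for peg solitaire [9]. Let $\phi=(1+\sqrt5)/2$, and sum $\eta_j\phi^j$ over the plaquettes $j\le2$ which contain a movable spin. Initially the sum is less than $\sum_{j\le0}\phi^j=\phi^2$. No relaxation of a spin $i\le1$ increases it. Hence $\eta_2=0$, and by symmetry $\eta_3=0$, until spin $2$ or $3$ flips. Neither spin can therefore become unstable.

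(b) The first flip of a cluster must be a kick. A cluster covering $m$ plaquettes contains at least $(m-1)/2$ spins. These plaquettes initially hold at most $(m+2)/3$ defects, so there are at most $(m+2)/3+3k$ relaxations. Thus $(m-1)/2\le(m+2)/3+4k$, which gives $m\le24k+7$. ∎

The probability of finding $k$ thermal kicks within distance $31k$ of a given plaquette is at most $(C\varepsilon)^k$. For small $\varepsilon$, ergodicity of the clocks therefore gives infinitely many plaquettes on both sides which no cluster can cover. Their frozen spins cut the chain into finite pieces.

This defines the thermal tap on the infinite chain. Its action on local observables is continuous in the configuration, so steady states exist by time averaging. Part (a) similarly defines the initial quench and the random tap.

**Lemma 2.** *There is an absolute constant $R$ with the following property. If $|f|\le1$ and $f$ depends on $q$ spins, its mean change in a thermal tap from any blocked configuration is*
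$$\varepsilon L_1f+\varepsilon^2L_2f+\varepsilon^3(L_3f+L_*f)+O_q(\varepsilon^4).\tag{2}$$
*Here $L_k$ comes from $k$ weak kicks and $L_*$ from one strong kick. The coefficients are $O_q(1)$ and depend only on the configuration within distance $R$ of the $q$ spins. The $L_kf$ vanish if there is no defect in that range. For a random tap, the mean change is the one-kick term plus $O_q(\lambda^2)$.*

*Proof.* Fix the relaxation clocks, and let $f[S]$ be the final value of $f$ when the set of kicks is $S$. For a set $K$ of $k$ kicks put
$$D_Kf=\sum_{S\subseteq K}(-1)^{|K\setminus S|}f[S].$$
First restrict the kicks to a finite box, with intensity measure $\mu$. Expanding the Poisson weights gives the mean final value of $f$ as
$$\sum_{k\ge0}\frac1{k!}\int\langle D_Kf\rangle\,d\mu^{k}(K).$$

Suppose one kick of $K$ is farther than $70k$ from all $q$ spins, and compare two runs differing only by that kick. Together they cover at most $62k$ plaquettes. On each side of the kick, a plaquette frozen in both runs then screens $f$ from it, so $D_Kf=0$.

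The $k$th term is thus at most $2^k(Cqk\varepsilon)^k/k!\le(C'q\varepsilon)^k$, and the box may be removed. For $k\le3$, Lemma 1(b) confines all relevant flips to a bounded range. Weak kicks do nothing in the absence of defects. The same argument applies to random taps. ∎

We now list the first-order moves, with rates in units of $\varepsilon$. A weak kick adds one defect and is followed by a relaxation, so it never increases the number of defects.

For an isolated defect at $0$, a kick on spin $0$ is undone. A kick on spin $1$ gives defects $\{1,2\}$, which relax to $\{0\}$ or $\{3\}$ with equal probability. The defect thus hops by $\pm3$, at rate $1/2$ each way.

For a pair $\{0,\ell\}$, a kick on spin $1$ gives $\{1,2,\ell\}$. The unstable spins are $1$ and $2$, together with $3$ when $\ell\le4$. Following these choices gives the rates for an isolated pair:

| gap $\ell$ | $3$ | $4$ | $5$ | $\ge6$ |
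|---|---|---|---|---|
| $\ell\to\ell+3$ | $1$ | $1$ | $1$ | $1$ |
| $\ell\to\ell-3$ | – | – | – | $1$ |
| reaction | $2/3$ (both vanish) | $4/3$ (merge) | $1$ (merge) | $0$ |

A pair with $\ell=3$ can also shift rigidly by one site. Whatever the other defects are, the kick on spin $1$ removes a defect with probability at least $1/3$ if $\ell\le5$. If $\ell\ge6$, it shortens the gap by three with probability $1/2$.

Finally, a flip far from all defects gives $111$. With probability $2/3$ this relaxes to the blocked pair $1001$. Under thermal tapping such creation is rarer than hopping by a factor $\varepsilon^2$. Under random tapping the two occur at the same order, and this is the origin of Theorem 1.

*Proof of Theorem 1.* In model A, Lemma 2 gives
$$n(t+1)\ge n(t)+\lambda\left(\tfrac43-Cn(t)\right)-C\lambda^2 .$$
Hence $n(t)\ge\min\{n(0),1/C\}$ for $p$ below some $p_0>0$.

From any state, the dilation produces the pattern $000010000$ at a given place with probability at least $p^{11}$. The central defect survives the quench by Lemma 1(a). This covers $p\ge p_0$, and with $p=1/2$ it also bounds $n(0)$.

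In model B a frustrated rung relaxes by flipping a uniformly chosen spin, whatever its neighbours are. The rungs therefore evolve independently, and by symmetry each colour stays uniform. The thread bonds average to zero, so $\rho=J/(J+3)$. ∎

## 5. One-dimensional models: the compaction law

In the zero-temperature Ising chain, or voter model, the pair correlation obeys a discrete heat equation [10]. Our models are perturbations of this case. Scaling limits for a class of nearest-neighbour voter perturbations are known [11], but here the perturbation is of order one whenever two walls meet. We control it by charging it to the loss of walls.

Write $\Delta G(r)=G(r+1)+G(r-1)-2G(r)$.

**Lemma 3.** *Let $0<\gamma\le z$, with $z$ small. Let $\nu(t),G(r,t)\in[0,1]$, $G(0,t)=0$ and $\mathcal E(t)\ge0$. Suppose that for all $r\ge1$, $t$ and $a<b$,*
$$|G(r,t+1)-G(r,t)-\gamma\Delta G(r,t)|\le C\mathcal E(t),\qquad|G(1,t)-\nu(t)|\le C\mathcal E(t)/\gamma,\tag{3}$$
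$$\nu(t+1)\le\nu(t)+C\gamma z(\nu(t)+z),\tag{4}$$
$$\sum_{a\le s<b}\mathcal E(s)\le C\Big[\nu(a)+\gamma z\sum_{a\le s<b}(\nu(s)+z)\Big].\tag{5}$$
*Then $\nu(t)\le C'\omega(t)$, where $\omega(t)=z+(1+\gamma t)^{-1/2}$. Suppose also that for every $A>0$*
$$\lim_{D\to\infty}\limsup_{z\to0}\,\sup_{r\ge D}\left|G(r,\lceil A/\gamma\rceil)-\tfrac12\right|=0 .\tag{6}$$
*Then $\nu(t)\sim(4\pi\gamma t)^{-1/2}$ as $\gamma t\to\infty$ and $z^2\gamma t\to0$.*

*Proof.* Let $S_k$ be the lazy walk from $0$ with steps $\pm1$ of probability $\gamma$ each. By reflection, the kernel from $1$ to $r$ of the walk killed at $0$ is
$$p_k(r)=P(S_k=r-1)-P(S_k=r+1).$$
Its total mass is $K(k)=P(S_k\in\{0,1\})$. The local limit theorem gives $K(k)\le C(1+\gamma k)^{-1/2}$. As $\gamma k\to\infty$, it also gives $K(k)\sim(\pi\gamma k)^{-1/2}$ and $p_k(r)=o(K(k))$ for fixed $r$.

Put $F(v)=\sum_rp_{v-a}(r)G(r,a)$. Iterating (3) from time $a$ gives
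$$|G(1,v)-F(v)|\le C\sum_{a\le s<v}K(v-1-s)\mathcal E(s).$$
Let $w=\lceil A/\gamma\rceil$ with $A\ge1$, and let a bar denote the average over $t-w\le v<t$. For $a\le t-w$, averaging and using the second part of (3) yields
$$|\bar\nu-\bar F|\le C\sum_{a\le s<t}\frac{\mathcal E(s)}{\sqrt{\gamma(w+t-s)}}.\tag{7}$$

Suppose $\nu+z\le M$ on $[t-\tau,t)$, with $\tau\ge w$. By (5), the last $k\le\tau$ values of $\mathcal E$ sum to at most $CM(1+\gamma zk)$. Splitting at $k=w,2w,4w,\dots$ shows that the times $s\ge t-\tau$ contribute to (7) at most
$$CM\left(A^{-1/2}+z\sqrt{\gamma\tau}\right).\tag{8}$$

*Upper bound.* We prove $\nu\le B\omega$ by induction on $t$. A large $B$ covers $\gamma t\le10A$. For later times take
$$\tau=\lfloor\min\{t/2,\,1/(Az^2\gamma)\}\rfloor,\qquad a=t-\tau .$$
For small $z$ we have $\tau\ge2w$, so $\bar F\le C\sqrt A\,\omega(t)$. The induction hypothesis allows $M=3B\omega(t)$. By (4), $\nu(t)\le\bar\nu+CAzM$. Hence
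$$\nu(t)\le C\sqrt A\,\omega(t)+CB(A^{-1/2}+Az)\,\omega(t).$$
Choosing $A$ large, then $z$ small and $B$ large, closes the induction.

*Asymptotics.* Fix $A$ and take $a=w$. By (6), $\bar F\sim(4\pi\gamma t)^{-1/2}$. In (7), bound the times $s<t/2$ using (5) and the later times using (8), inserting $\nu\le C\omega$ in both. Each part is at most
$$C(\gamma t)^{-1/2}\left(A^{-1/2}+z\sqrt{\gamma t}\right),$$
with $C$ independent of $A$. The same holds for the average over $[t,t+w)$. By (4), $\nu(t)$ lies between these two averages up to $O(Az\,\omega(t))$. Letting $A\to\infty$ completes the proof. ∎

### 5.1. Proof of Theorem 2 for model A

Take $\gamma=z=\varepsilon$ and $G(r,t)=P(s_0\ne s_{3r})$. In a blocked state, $s_i\ne s_{i+3}$ exactly when there is a defect at $i+1$ or $i+2$. We may therefore take $\nu=G(1)=2n=1-\rho$. Let $m$ be the probability of at least two defects within distance $R$ of the origin, and put
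$$\mathcal E=\varepsilon m+\varepsilon^2n+\varepsilon^3 .$$

*Condition (3).* A hop from $j$ to $j+3$ flips spins $j+1$ and $j+2$, at most one of which lies in $3\mathbb Z$. Near isolated defects, $L_1$ thus makes each spin $s_{3r}$ copy each of $s_{3r\pm3}$ at rate $1/2$. This is the voter model, whose contribution to the change of $G$ is $\varepsilon\Delta G$. By Lemma 2 everything else is $O(\mathcal E)$, uniformly in $r$.

*Conditions (4) and (5).* The first-order moves and Lemma 2 give
$$n(t+1)-n(t)\le-\tfrac\varepsilon3(g_3+g_4+g_5)+C\varepsilon^2(n+\varepsilon),$$
$$g_\ell(t+1)-g_\ell(t)\ge\tfrac\varepsilon2g_{\ell+3}-C_\ell\,\varepsilon g_\ell-C_\ell\,\varepsilon^2(n+\varepsilon).$$
The first line gives (4). Summed over time, it bounds both $n(b)$ and $\varepsilon\sum_s(g_3+g_4+g_5)$ by the right side of (5). Since $g_\ell(b)\le n(b)$, the second line carries this bound from $\ell$ to $\ell+3$. Finally $m\le C\sum_{\ell\le2R}g_\ell$, which proves (5).

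*Condition (6).* Call $x$ *protected* if plaquettes $x-1,\dots,x+2$ are satisfied before the initial quench, and no kick falls within distance $100$ of $x$ during the first $a=\lceil A/\varepsilon\rceil$ taps. These events have probability at least $c_A>0$, and are independent for $x\in300\mathbb Z$.

By Lemma 1, the spins $x,x+1$ at a protected site can move only in a cluster with at least four kicks. This has probability $O(a\varepsilon^4)\to0$. Hence $s_0$ at time $a$ agrees with a function of the initial spins and clocks in $[-D,D]$, with probability tending to one as $\varepsilon\to0$ and then $D\to\infty$. Distant spins are thus asymptotically independent. Their mean is zero, because reversing any two of the three sublattices is a symmetry. This proves (6), and Lemma 3 gives the result. ∎

### 5.2. Proof of Theorem 2 for model B

Put $u=\varepsilon^{J-2}$, $z=\varepsilon^2$ and $\gamma=2uz$. The assumption $J\ge4$ means $u\le z$. During the dilation each spin receives kicks of *type* $j=0,1,2$ at rate $uz^j$. Such a kick acts if the rung is satisfied and the spin agrees with exactly $j$ of its two thread neighbours. The rung then relaxes by a uniformly chosen flip.

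Call a rung a *singleton* if its colour differs from both neighbours. Type 0 acts only on singletons, and makes each copy a given neighbour at rate at least $u/3$. Let $\alpha$ be the density of singletons, and $\beta$ the density of those adjacent to another singleton.

Expand as in Lemma 2. An unkicked rung is frozen, so in the $k$th term all kicks lie within distance $k$ of the observable. At least one of them must be able to act on the initial configuration. The terms with $k\ge2$ therefore have total mean
$$O\big(u^2(\alpha+zn+z^2)\big)=O\big(\gamma(\alpha+zn+z^2)\big).\tag{9}$$

*A corrected wall count.* Singletons are short-lived, so we discount them. Give a maximal run of $k$ consecutive walls weight $1$ if $k=1$, and $k-1$ if $k\ge3$. For $k=2$ give it weight $1$ if the two flanking colours differ, and $0$ otherwise. The weight per rung, $\tilde n$, is the mean of a local function, and $\tilde n\le n\le\tilde n+2\alpha$. Single kicks affect it as follows.

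- Type 0 preserves the weight of a run of two, and cannot increase that of a longer run. In a longer run, at least half of the singletons lower the weight by copying their left neighbour.
- Type 1, with no singleton nearby, moves a wall or splits it into a run of two. It never increases the weight, and lowers it when a domain of length two shrinks.
- Type 2 changes the weight only near a wall.

In this subsection, let $g_\ell$ for $\ell\ge2$ be the density of domains of length $\ell$ with no adjacent singleton. Type 0 cannot destroy such a domain, and $g_\ell\le\tilde n$. With (9) we obtain
$$n(t+1)-n(t)\le-\tfrac u3\alpha+C\gamma(n+z),\tag{10}$$
$$\tilde n(t+1)-\tilde n(t)\le-c(u\beta+\gamma g_2)+C\gamma(\alpha+zn+z^2),$$
$$g_\ell(t+1)-g_\ell(t)\ge\tfrac\gamma3g_{\ell+1}-C_\ell\,\gamma(g_\ell+\alpha+zn+z^2).$$

Set $\nu=\frac23(\tilde n+\kappa zn)$, with $\kappa$ a large constant. For small $z$, the first two lines and $n\le\tilde n+2\alpha$ give
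$$\nu(t+1)-\nu(t)\le-c(u\beta+\gamma\alpha+\gamma g_2)+C\gamma z(\nu+z).$$
Let $m$ be the probability of at least two walls within distance $R$ of the origin, so that $\alpha\le m\le C(\alpha+\sum_{\ell\le2R}g_\ell)$. Summing over time as for model A proves (4) and (5), with
$$\mathcal E=u\beta+\gamma(m+zn+z^2).$$

*A corrected spin.* Let $\sigma_x$ be the spin of one thread. Put $\tilde\sigma_x=(\sigma_{x-1}+\sigma_{x+1})/2$ at singletons, and $\tilde\sigma_x=\sigma_x$ elsewhere. For $r\ge1$ let $G(r)=\frac12\langle1-\tilde\sigma_0\tilde\sigma_r\rangle$, averaged over the threads.

A type 0 kick in a run of two changes only the singleton's own $\tilde\sigma$, and the mean change is zero. A type 2 kick away from walls changes no $\tilde\sigma$.

Now take a rung $x$ next to an isolated wall, with rung $y$ across the wall. Two of its spins are kicked, at rate $uz$ each. The rung then recovers its colour, copies $y$, or takes a third colour, with probability $1/3$ each. The drift of $\tilde\sigma_x$ is therefore
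$$2uz\left(\tfrac13+\tfrac16\right)(\sigma_y-\sigma_x)=\tfrac\gamma2(\sigma_y-\sigma_x),$$
which is the voter drift. Replacing $\sigma$ by $\tilde\sigma$ changes correlations by $O(\alpha)$, and $G(1)=\frac23n+O(\alpha)$. This proves (3).

Two adjacent rungs of equal colour stay frozen until they receive a kick of type 1 or 2. Such pairs last $\lceil A/\gamma\rceil$ taps with probability at least $c_A$. They give (6) as before, using the symmetry which reverses two threads.

*Return to $n$.* Lemma 3 now applies to $\nu$. By (10) and $\alpha\ge(n-\tilde n)/2$,
$$n(t+1)\le(1-\theta)n(t)+\theta(1+Cz)\big(\tilde n(t)+Cz^2\big),\qquad\theta=u/6-C\gamma .$$
Since $\theta/\gamma\to\infty$, iteration gives $n\le C\omega$. In the stated limit it also gives $n\sim\tilde n\sim\frac32(4\pi\gamma t)^{-1/2}$. Multiplying by $4/(J+3)$ proves the result. ∎

## 6. One-dimensional models: the steady state

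We prove Theorem 3 along an arbitrary sequence of steady states of model A with $\varepsilon\to0$. Theorem 2 gives $n\le C\varepsilon$. Letting $b\to\infty$ in (5) gives $m\le C\varepsilon^2$, and (3) then gives $|\Delta G|\le C\varepsilon^2$.

### 6.1. Pairs and triples

Let $Y$ count the defects in $\{1,\dots,3r\}\setminus3\mathbb Z$. Then $s_0\ne s_{3r}$ exactly when $Y$ is odd, so
$$\tfrac23\langle Y\mathbf 1_{Y\ge2}\rangle\le\langle Y-\mathbf 1_{Y\text{ odd}}\rangle=rG(1)-G(r)\le Cr^2\varepsilon^2 .$$
Let $N_L$ count all defects in $L$ consecutive plaquettes. Omitting the least occupied residue class leaves at least $2N_L/3$ of them. Applying the last bound to three translates gives
$$\langle N_L\mathbf 1_{N_L\ge2}\rangle\le CL^2\varepsilon^2,\qquad\text{and hence}\qquad\sum_{\ell\le L}g_\ell\le CL\varepsilon^2 .\tag{11}$$

**Lemma 4.** *A fixed interval contains three or more defects with probability $o(\varepsilon^2)$.*

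*Proof.* Let $F$ be a fixed local function which vanishes unless its range contains at least three defects. Two weak kicks turn one defect into at most two, and one strong kick in an empty region leaves at most two. So $L_2F$ requires two defects nearby, while $L_3F$ and $L_*F$ require one. Stationarity, (2) and (11) give
$$\langle L_1F\rangle=O_F(\varepsilon^3).\tag{12}$$

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Choose a smooth $\psi$ with $0\le\psi'\le1$, such that $\psi=0$ on $(-\infty,2]$ and $\psi'=1$ on $[5/2,\infty)$. For large $L$ take
$$F=\psi(X),\qquad X=\sum_j\chi(j/L)\eta_j .$$
Fix $M$. Let $h$ be the probability that a gap of at most $5$ starts at $0$ and a third defect lies within distance $M$. There are three contributions to $\langle L_1F\rangle$.

- An isolated defect hops symmetrically and contributes $O(L^{-2})$. It contributes nothing unless $[-4L,4L]$ holds three defects. By (11) the total is at most $C\varepsilon^2$.
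- Any other weak kick acts in a bounded interval without increasing the number of defects, so it raises $X$ by at most $C/L$. The mean number of available kicks of this kind is $O(Lm)$, so the total is again at most $C\varepsilon^2$.
- Each translate in $[-L,L]$ of the event defining $h$ provides a kick which lowers $F$ by at least $1/2$, with probability at least $1/3$.

By (12), $h\le C\varepsilon^2/L+O_L(\varepsilon^3)$. Since $L$ is arbitrary, $h=o(\varepsilon^2)$.

Let $h(\ell,\ell')$ be the density of two consecutive gaps $\ell,\ell'$. Applying (12) to its indicator gives $h(\ell+3,\ell')\le C_{\ell,\ell'}h(\ell,\ell')+O(\varepsilon^3)$. Induction from $\ell\le5$ proves the lemma. ∎

### 6.2. The gap distribution

Two weak kicks can split an isolated defect in two, provided the second arrives before the first has relaxed. If the intermediate state relaxes at total rate $k$, the integral over the two kick times is
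$$I_k=\int_{0<s<s'<1}e^{-k(s'-s)}\,ds\,ds',\qquad I_1=e^{-1},\quad I_2=\tfrac14(1+e^{-2}).$$

Two of the three first kicks give a translate of $\{0,1\}$, for which $k=2$. The third gives $\{-1,1\}$, for which $k=1$. The table lists all second kicks, up to a reflection which doubles each row. All outcomes not shown are single defects.

| intermediate state | spin kicked | result | pair left after relaxation |
|---|---|---|---|
| $\{0,1\}$ | $-1$ | $\{-2,-1,1\}$ | $\{-3,1\}$, probability $1/3$ |
| $\{-1,1\}$ | $1$ | $\{-1,0,2\}$ | $\{-2,2\}$, probability $1/3$ |
| $\{-1,1\}$ | $2$ | $\{-1,2,3\}$ | $\{-1,4\}$, probability $1/2$ |

In units of $\varepsilon^2$, a defect thus produces gap $4$ at rate $\frac43I_2+\frac23I_1=\frac13(1+e^{-1})^2$, and gap $5$ at rate $I_1=e^{-1}$.

Apply (2) to $f_\ell$. By Lemma 4 and (11), we need only keep isolated pairs in $L_1$, isolated defects in $L_2$, and the empty state in $L_*$. Up to errors $o(\varepsilon^2)$, stationarity reads
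$$
\begin{aligned}
g_6-g_3&=\tfrac23\left(g_3-\varepsilon^2\right),\\
g_7-g_4&=\tfrac43g_4-\tfrac13(1+e^{-1})^2\varepsilon n,\\
g_8-g_5&=g_5-e^{-1}\varepsilon n,\\
g_{\ell+3}-2g_\ell+g_{\ell-3}&=0\qquad(\ell\ge6).
\end{aligned}\tag{13}
$$

Pass to a subsequence along which $n/\varepsilon$ and all $g_\ell/\varepsilon^2$ converge. By the last line, the limit is affine in $\ell$ on each residue class. It is non-negative, and by (11) its partial sums are $O(L)$. It is therefore constant on each class.

The left sides of (13) consequently vanish in the limit. This proves (1) with an additive error $o(\varepsilon^2)$. It remains to show that $n\ge c\varepsilon$.

### 6.3. The lower bound

Suppose instead that $n=o(\varepsilon)$ along a subsequence. Then $g_4$ and $g_5$ are $o(\varepsilon^2)$, while $g_3,g_9\sim\varepsilon^2$. We show that pair creation makes $G$ too concave to stay non-negative.

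Put $L=\lfloor1/\varepsilon\rfloor$ and $D=6R$. All estimates below are uniform in $2D\le r\le L$, where $G(r)\le2nr=o(1)$.

Let $d(r)$ be the probability of at least two defects in $[-2D,2D]$ and at least one within distance $D$ of $3r$. In a block of $M$ consecutive values of $r$, the second condition holds only boundedly often, unless three defects lie near the block. By Lemma 4, the sum of $d(r)$ over the block is at most $C\varepsilon^2+o(\varepsilon^2)$. As $M$ is arbitrary,
$$\sum_{r\le L}d(r)=o(L\varepsilon^2).\tag{14}$$
We write $\simeq$ and $\gtrsim$ for relations valid up to $O(d(r))+o(\varepsilon^2)$.

Let $W$ be the indicator of $(s_{-D},s_{-D+1})\ne(s_{3r},s_{3r+1})$. It requires a defect between these places, so $\langle W\rangle=o(1)$. Two adjacent spins determine a ground state. A shift by a few sites therefore leaves $W$ unchanged, unless there is a defect near $-D$ or $3r$.

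Put $A_k=\langle f_{3k}W\rangle$, and repeat the derivation of (13) for $f_{3k}W$. The creation term is now negligible, so $A_2\simeq\frac53A_1$ and $A_3\simeq2A_2-A_1\simeq\frac73A_1$. Since $A_3\le g_9$,
$$\tfrac37\varepsilon^2\gtrsim A_1 .\tag{15}$$

Now return to the equation for $G(r)$. The only deviations of $L_1$ from the voter model which are not negligible come from isolated pairs at gap $3$. For the pair $\{0,3\}$:

- A kick on spin $1$ results in flipping spins $\{1,2\}$, $\{1,3\}$ or none, each with probability $1/3$.
- A kick on spin $0$ results in flipping $\{0,2\}$ with probability $1/2$, and none otherwise.
- Kicks on spins $2$ and $3$ are the mirror images, and the outward hops agree with the voter model.

The flip rates thus exceed the voter rates by $5/6$ on spins $0,3$, and by $1/2$ on spins $1,2$. By translation invariance, the correction from the end at $0$ is $\varepsilon\langle f_3Z\rangle$, where
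$$Z=\tfrac56(s_0s_{3r}+s_3s_{3r+3})+\tfrac12(s_1s_{3r+1}+s_2s_{3r+2}).$$

Always $Z\ge-8/3$. If $W=0$ and there is no further defect in the two regions defining $d(r)$, the four products are $1,1,-1,-1$, so $Z=2/3$. By (15),
$$\langle f_3Z\rangle\gtrsim\tfrac23g_3-\tfrac{10}3A_1\gtrsim-\tfrac{16}{21}\varepsilon^2 .$$
The reflected state is also steady. The same bound therefore holds at the end $3r$, with an error which again satisfies (14).

Strong kicks flip each spin of an empty region at rate $\frac43\varepsilon^3$. They add $\frac83\varepsilon^3(1-2G(r))+o(\varepsilon^3)$ to $G(r)$. The term $\varepsilon^2L_2$ is $O(\varepsilon^2n)=o(\varepsilon^3)$. Stationarity thus gives
$$-\Delta G(r)\gtrsim\left(\tfrac83-\tfrac{32}{21}\right)\varepsilon^2=\tfrac87\varepsilon^2 .$$
Using (14), and $|\Delta G|\le C\varepsilon^2$ for $r<2D$, we find
$$0\le G(L)=2nL+\sum_{r=1}^{L-1}(L-r)\Delta G(r)\le-\tfrac47+o(1).$$
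This contradiction completes the proof of Theorem 3. ∎

## 7. The random graph model

On the random 3-hypergraph of mean connectivity $c$, the two dynamics gave similar curves in [1], at $c=3$. An elementary argument shows that they nevertheless differ at small $c$. We take $N\to\infty$ first.

*Random tapping.* Consider a component of four plaquettes, with one outer plaquette attached to each spin of a central one. A fraction $c^3e^{-9c}$ of all plaquettes are such centres. In a blocked state the outer plaquettes are satisfied, so the state of the centre is a two-state Markov chain.

A satisfied centre becomes frustrated if the dilation flips only one spin, that spin is central, and an outer spin relaxes first. This has probability $2p(1-p)^8\ge p/128$. The reverse transition has probability at most $\min\{9p,1-2^{-9}\}$. The initial quench corresponds to $p=1/2$. The centre is therefore frustrated with probability at least $1/1153$, for all $p$ and $t$. Random tapping thus leaves a positive fraction of plaquettes frustrated at every $c>0$.

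*Thermal tapping.* For $c<1/2$ the component of a typical plaquette is finite. On it, a tap leads from a blocked state $x$ to a blocked state $y$ with probability of order $\varepsilon^{V(x,y)}$. Here $V(x,y)$ is the least sum of upward steps of $H/2$ along a path of single flips.

Reversing paths gives $V(x,y)-V(y,x)=[H(y)-H(x)]/2$. By the Markov chain tree theorem, the stationary weights are of order $\varepsilon^{(H-H_{\min})/2}$. The frustrated fraction therefore vanishes when $t\to\infty$ and then $T\to0$.

## 8. Conclusion

The contrast observed in [1] holds on the infinite chain and ladder. Random tapping stays away from the ground state at every intensity, while weak thermal tapping follows the compaction laws of Theorem 2. On the chain, this compaction ends after about $e^{3/T}$ taps, with $1-\rho$ of order $e^{-1/T}$.

The resulting steady state is not the Edwards state. Two defects can merge after a single kick, but splitting one requires two kicks within the same sweep. The end of the sweep cuts off the different splitting routes by different amounts, and the factors $I_1$ and $I_2$ record this at arbitrarily low intensity.

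We have not determined the limit of $n/\varepsilon$ in the steady state, or the value of the random-tapping plateau of model A. The identification of the asymptotic density at $c=3$ with a dynamical transition is also not settled here.

## References

1. J. Berg and A. Mehta, Spin-models of granular compaction: From one-dimensional models to random graphs, cond-mat/0110413.
2. E. R. Nowak, J. B. Knight, E. Ben-Naim, H. M. Jaeger and S. R. Nagel, Density fluctuations in vibrated granular materials, *Phys. Rev. E* **57**, 1971 (1998).
3. S. F. Edwards, The role of entropy in the specification of a powder, in *Granular Matter: An Interdisciplinary Approach*, ed. A. Mehta (Springer, 1994).
4. J. Kisker, H. Rieger and M. Schreckenberg, Escape from metastability via aging: Non-equilibrium dynamics in a one-dimensional Ising model, cond-mat/9408060.
5. G. De Smedt, C. Godrèche and J. M. Luck, Jamming, freezing and metastability in one-dimensional spin systems, *Eur. Phys. J. B* **27**, 363 (2002).
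6. J. Berg, S. Franz and M. Sellitto, Testing the Edwards hypothesis in spin systems under tapping dynamics, cond-mat/0111485.
7. J. J. Brey, A. Prados and B. Sánchez-Rey, *Physica A* **275**, 310 (2000).
8. A. Prados and J. J. Brey, Effective dynamics and steady state of an Ising model submitted to tapping processes, cond-mat/0207049.
9. E. R. Berlekamp, J. H. Conway and R. K. Guy, *Winning Ways for Your Mathematical Plays* (Academic Press, 1982).
10. R. J. Glauber, Time-dependent statistics of the Ising model, *J. Math. Phys.* **4**, 294 (1963).
11. C. M. Newman, K. Ravishankar and E. Schertzer, Perturbations of the voter model in one-dimension, arXiv:1607.06058.
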